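# Noncommutative resolutions of Coulomb branches with instanton singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webster constructed a noncommutative resolution of every Coulomb branch that has a BFN resolution. We construct one under a weaker hypothesis, which allows singularities of ADE instanton type to persist at generic masses. Our resolution is the endomorphism ring of an explicit maximal Cohen–Macaulay module, and contains Webster's algebra as a corner. New examples include the minimal nilpotent orbit closures of types D and E, and the Coulomb branches of affine D and E quivers for every instanton number. The main tool is a gluing theorem valid for all gauge theories.

## 1. Introduction

Fix a connected complex reductive group $G$ of rank $r$ and a faithful representation $V$. Let $\mathfrak M=\operatorname{Spec}R$ be the Coulomb branch of Braverman, Finkelberg and Nakajima [BFN1]; it has dimension $2r$. A **noncommutative resolution** of $\mathfrak M$ is an algebra $\operatorname{End}_R(M)$ of finite global dimension, with $M$ a nonzero reflexive $R$-module.

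Webster [W1] attaches an explicit algebra $A$ to each choice of real masses, or *flavor*. He proves that for generic flavor, $A$ is a noncommutative crepant resolution, provided that one of the BFN partial resolutions of $\mathfrak M$ is smooth. His proof realizes $A$ through a tilting bundle on that smooth variety. It therefore does not apply to the minimal nilpotent orbit closures of types D and E, which are Coulomb branches without symplectic resolutions [Fu]. Our aim is to reach such varieties.

A flavor determines a periodic hyperplane arrangement in $\mathfrak t_{\mathbb R}$. Each flat $L$ of this arrangement carries a smaller gauge theory $(G_L,V_L)$ and an algebra $\bar{\mathsf X}_L$ of KLR type (§2.2). We call the flavor **tame** if every indecomposable flat satisfies at least one of the following conditions.

- **(T1)** $\bar{\mathsf X}_L$ has finite global dimension.
- **(T2)** The Coulomb branch of $(G_L,V_L)$ has no zero-dimensional symplectic leaf.
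- **(T3)** $L$ has **type $n\delta$** for some $n\ge1$. That is, $(G_L,V_L)$ is the unframed theory, modulo scalars, of an affine ADE quiver without loops or multiple edges, with dimension vector $n$ times the null root $\delta$.

**Theorem A.** *If $(G,V)$ has a tame flavor, then there is an explicit maximal Cohen–Macaulay $R$-module $M$, having $R$ as a summand, such that $\tilde A=\operatorname{End}_R(M)$ has global dimension $\dim\mathfrak M$. Webster's algebra $A$ is a corner of $\tilde A$.*

*If $\mathfrak M$ has a BFN resolution, then generic flavors are tame, and $\tilde A$ is Morita equivalent to $A$.*

The enlargement is needed: $A$ has infinite global dimension as soon as there is a flat of type $\delta$. We do not claim that $\tilde A$ is crepant. Since $R$ is Gorenstein and $M$ is maximal Cohen–Macaulay, it is weakly crepant in the sense of [Kuz].

Tameness can be checked for quiver gauge theories. Let $\Gamma$ be a quiver with dimension vector $\mathbf v$ and framing $\mathbf w$; when $\mathbf w=0$ we divide $G$ by the scalars.

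**Theorem B.** *Generic flavors are tame, for every $\mathbf v$, in the following cases.*

1. *$\Gamma$ is of finite type D or E, and $\mathbf w$ is supported on the nodes below (Bourbaki numbering).*

   | $D_n$ | $E_6$ | $E_7$ | $E_8$ |
   |---|---|---|---|
   | $1,2,3,n-1,n$ | $1,2,3,5,6$ | $1,2,7$ | $8$ |

2. *$\Gamma$ is of affine type D or E, and $\mathbf w$ is supported on the nodes with $\delta_i=1$.*

*In particular, the minimal nilpotent orbit closures of types $D_n,E_6,E_7,E_8$ have noncommutative resolutions, as do all generalized affine Grassmannian slices of types $D_4$ and $D_5$.*

For comparison, the examples of types D and E listed in [W3] are of finite type with minuscule framing. Proposition 5.5 gives a criterion for arbitrary quivers.

Theorem A rests on a result with no tameness hypothesis. A *system* (Definition 3.3) is a finite collection of modules over the local algebras, stable under induction and restriction.

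**Theorem C.** *For any $(G,V)$, a system determines a maximal Cohen–Macaulay $R$-module $M$. If the local endomorphism algebras of the system have finite global dimension, then $\operatorname{End}_R(M)$ is a noncommutative resolution.*

One would like to know that every Coulomb branch has a noncommutative resolution. We do not prove this. What is missing is a system satisfying the hypothesis of Theorem C outside the tame case.

### 1.1. Motivation from line defects

The projective $A$-modules correspond to line defects indexed by the chambers of the arrangement. We add objects supported on smaller faces. In the diagrams of [W3], we add finitely many new kinds of strands, each a bound state of ordinary strands of total weight $\delta$. They are indexed by the non-projective indecomposable modules over a zigzag algebra. Because $\delta$ is null, these strands turn out to suffice for every $n\delta$.

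### 1.2. Summary of approach

We work over $\mathbb C$ throughout. Section 3 resolves modules over the enlarged algebra by modules induced from faces, following the model of affine Hecke algebras [OS]. The key point is that the Mackey filtration splits on the modules we add. Section 4 proves the Cohen–Macaulay property and shows that only zero-dimensional leaves require new objects. Section 5 treats type $n\delta$, using the work of Kleshchev, Muth and McNamara on affine KLR algebras.

The idea of resolving by the sum of all indecomposable Cohen–Macaulay modules goes back to Auslander; see [Leu]. Noncrepant resolutions of quotient singularities were constructed in [SVdB]. For minimal orbits, Hara [Har] treats type A, and Xu [Xu] studies equivariant Cohen–Macaulay sheaves.

Endomorphism rings act on the right, so that $\operatorname{End}_A(A)=A$.

## 2. The extended category and its local algebras

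### 2.1. Background

Let $E=\mathfrak t_{\mathbb R}$ and $\widehat W=X_*(T)\rtimes W$. Write $\widehat W=W_a\rtimes\Omega$, where $W_a$ is generated by the affine reflections and $\Omega$ is the stabilizer of an alcove $\nabla$.

Let $\varphi_i$ be the nonzero weights of $V$, with multiplicity. A **flavor** assigns to them real numbers $m_i$, constant on each summand of a decomposition of $V$ into irreducibles. Our arrangement consists of the zero sets of the **matter functions** $\varphi_i+m_i-n$ and of the affine roots $\alpha-n$, for $n\in\mathbb Z$.

We always assume that no matter hyperplane is a root hyperplane. We also assume that $V$ is faithful and that no $m_i$ is an integer. These last two assumptions are not used in §§2, 3.1 and 4.1, which we will also apply to the local theories.

For faces, write $F\le D$ if $F\subset\overline D$. In that case $D^-$ denotes the face opposite to $D$ at $F$. The face $F*F'$ has, on each hyperplane, the sign of $F$ if this is nonzero, and otherwise the sign of $F'$.

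Let $S$ be the symmetric algebra on the complex affine functions on $E$, placed in degree one. Denote the constant function $1$ by $h$. Let $\mathbb K=\operatorname{Frac}S$. For chambers $C,C'$, let $\Phi(C',C)$ be the product of the matter functions that are positive on $C'$ and negative on $C$.

The **extended category** $\mathsf B$ has the chambers as objects. Its morphism spaces $\mathsf B(C,C')\subset\mathbb K\rtimes\widehat W$ are generated by $S$ and by
$$w\colon C\to wC,\qquad \Phi(C',C)\colon C\to C',\qquad \partial_\alpha=\alpha^{-1}(1-s_\alpha)\colon C\to s_\alpha C,$$
where the affine root $\alpha$ defines a wall of $C$ and is negative on $C$. Put $\mathsf B_0=\mathsf B/h\mathsf B$.

For $w\in\widehat W$, choose a minimal gallery from $wC$ to $C'$. Let $b_w$ be $w$ followed by the operators $\Phi$ or $\partial_\alpha$ at its successive matter or root walls. Taking the term $s_\alpha$ in some $\partial_\alpha$ folds the gallery. Hence
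$$b_w=\frac{\Phi(C',wC)}{\prod\alpha}\,w+\text{lower terms},\tag{2.1}$$
where the product is over the root hyperplanes crossed. For each $u$ in a lower term, $uC$ is closer to $C'$ than $wC$ is, whether we count root hyperplanes or all hyperplanes.

**Theorem 2.1** (Webster [W2, §3]; see [W1, §2]). *The $b_w$ form an $S$-basis of $\mathsf B(C,C')$. If no $m_i$ is an integer and $C_0$ touches the origin, then $\mathsf B_0(C_0,C_0)$ is a matrix algebra over $R$. The same holds with complex masses adjoined as variables, and with $R$ replaced by its mass deformation.*

By (2.1), the choice of minimal galleries does not matter. Up to Morita equivalence, Webster's algebra is $A=\bigoplus\mathsf B_0(C,C')$, summed over representatives of the $\widehat W$-orbits of chambers. Fix an idempotent $e\in A$ with $eAe=R$.

### 2.2. Local algebras

Let $F$ be a face spanning the flat $L$. Let $W_F=W_L$ be its pointwise stabilizer in $W_a$. The category $\mathsf X_F$ has as objects the chambers $C\ge F$, and as morphisms the elements of $\mathsf B$ supported on $W_F$. By (2.1), these have basis $\{b_w:w\in W_F\}$. This category depends only on the hyperplanes containing $L$, so we also call it $\mathsf X_L$.

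Let $\bar S_L\subset S$ be generated by the affine functions vanishing on $L$. Choose a $W_L$-fixed complement $U_L\ni h$ to those functions. Then
$$\mathsf X_L=\bar{\mathsf X}_L\otimes\operatorname{Sym}U_L,$$
where $\bar{\mathsf X}_L$ is the $\bar S_L$-span of the $b_w$.

The roots and weights whose hyperplanes contain $L$ define a reductive subgroup of $G$ and a representation $V_L$. Let $G_L$ be the quotient of this subgroup by the central torus parallel to $L$. For the theory $(G_L,V_L)$ with flavor zero, the origin is a face, with local algebra $\bar{\mathsf X}_L[h]$.

A flat $L\neq E$ is **decomposable** if the hyperplanes containing it split into two nonempty sets whose equations span independent subspaces. Then $L=L_1\cap L_2$ and $\bar{\mathsf X}_L=\bar{\mathsf X}_{L_1}\otimes\bar{\mathsf X}_{L_2}$. Iterating gives the indecomposable **factors** of $L$.

Write $\operatorname{Ind}_F,\operatorname{Res}_F$ for induction and restriction along $\mathsf X_F\subset\mathsf B$. For $F\le D$, write $\operatorname{Ind}_D^F,\operatorname{Res}_D$ for those along $\mathsf X_D\subset\mathsf X_F$. A face appearing in a morphism space stands for the sum of the chambers adjacent to it. We suppress grading shifts unless they matter.

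### 2.3. The Mackey filtration

Fix faces $F,F'$. For $w\in\widehat W$, put $D=wF*F'$ and $D'=F'*wF$. These faces span the same flat $L_w$, and $W_{L_w}=W_{wF}\cap W_{F'}$.

Let $\ell(w)$ count the root hyperplanes strictly separating $wF$ from $F'$. Let $c_w$ be the coefficient in (2.1), formed using only the hyperplanes that strictly separate these faces. It is $W_{L_w}$-invariant.

**Lemma 2.2.**

1. *For $F\le D$ and a chamber $C\ge F$, both $\mathsf X_F(C,D)$ and $\mathsf X_F(D,C)$ are finitely generated projective over $\mathsf X_D$.*
2. *Filter the bimodule $\mathsf B(F,F')$ by the maximum of $\ell$ on the support. For an $\mathsf X_F$-module $N$, this induces a filtration of $\operatorname{Res}_{F'}\operatorname{Ind}_FN$ with associated graded*
$$\bigoplus_{w\in W_{F'}\backslash\widehat W/W_F}Y_w,\qquad Y_w=\operatorname{Ind}_{D'}^{F'}\operatorname{Res}_D({}^wN),$$
*where $Y_w$ is shifted by $\deg c_w$. The functor $\operatorname{Ind}_F$ is exact.*
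3. *For $F\le D$, the functor $\operatorname{Ind}_{D^-}^F$ is right adjoint to $\operatorname{Res}_D$.*

For KLR algebras, part (3) is due to Lauda and Vazirani [LV].

*Proof.* (1) A minimal gallery from $wC$ to a chamber at $D$ can be routed through $D*wC$. Let $p_w$ be $w$ followed by the gallery up to that point. Theorem 2.1 gives
$$\mathsf X_F(C,D)=\bigoplus_{w\in W_D\backslash W_F}\mathsf X_D(D*wC,-)\,p_w.$$
The other side is symmetric.

(2) Route a minimal gallery from $wC$ to $C'$ through $D*C'$ and then $D'*C'$. The first part crosses only hyperplanes containing $wF$, and the last only hyperplanes containing $F'$. The middle part crosses exactly the strictly separating hyperplanes, and contributes $c_w$ plus terms with smaller $\ell$.

Thus $a\otimes b\mapsto ac_wbw$ maps
$$\mathsf X_{F'}(D',C')\otimes_{\mathsf X_{L_w}}\mathsf X_{wF}(wC,D)$$
onto the graded piece belonging to the double coset of $w$. Both sides are free over $S$ of rank $|W_{F'}||W_F|/|W_{L_w}|$, so the map is bijective. By (1), these pieces are projective over $\mathsf X_F$, and we may tensor with $N$.

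(3) Let $\ell_0$ be the number of root hyperplanes separating $D$ and $D^-$. For this pair of faces, $\ell\le\ell_0$ on $W_F$, with equality at $1$. Taking the part supported on $W_D$ and dividing by $c_1$ therefore gives a bimodule map $t\colon\mathsf X_F(D^-,D)\to\mathsf X_D$.

Let $q_w$ be a minimal gallery from $D^-*wC$ to $wC$, followed by $w^{-1}$. These elements generate $\mathsf X_F(D^-,C)$ as in (1). If $p_w$ has $n_w$ root crossings, then $q_w$ has $\ell_0-n_w$. Hence $t(p_wq_w)=1$, and $t(p_wq_u)=0$ whenever $n_w\le n_u$ and $W_Dw\ne W_Du$. The pairing is unitriangular, so $\mathsf X_F(D^-,C)$ is the $\mathsf X_D$-dual of $\mathsf X_F(C,D)$. This gives the adjunction. ∎

## 3. Gluing

### 3.1. Admissible modules

**Definition 3.1.** A finitely generated graded $\mathsf X_L$-module is **constant** if it has the form $\bar N\otimes\operatorname{Sym}U_L$ for a graded $\bar{\mathsf X}_L$-module $\bar N$. An $\mathsf X_F$-module $N$ is **admissible** if $\operatorname{Res}_DN$ is constant for every $D\ge F$.

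By graded Krull–Schmidt, both properties pass to summands. Projectives are admissible, and restriction and twisting by $\widehat W$ preserve admissibility.

An admissible module is free over $S$ at each chamber. By Lemma 2.2(3), the representable modules are coinduced from chambers. Therefore
$$\operatorname{Ext}^{>0}(N,P)=0\quad\text{for $N$ admissible and $P$ projective.}\tag{3.1}$$
In particular, an admissible module of finite projective dimension is projective.

**Proposition 3.2.** *Let $N$ be an admissible $\mathsf X_F$-module. Then $\operatorname{Ind}_F^{F_1}N$ is admissible for every $F_1\le F$, and the Mackey filtration of $\operatorname{Res}_{F'}\operatorname{Ind}_FN$ splits for every $F'$.*

*Proof.* The filtered module is a direct sum over $\widehat W/W_a$, so fix one coset. Refine the filtration so that its layers are the $Y_w$. We claim that if $N'$ is admissible at $F'$, then every map $N'\to Y_u$ lifts to the corresponding step of the filtration.

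The ring $S^{W_{F'}}\otimes S^{W_F}$ acts on the filtered module. An element $z=\sum a\otimes b$ acts on $Y_w$ through the central element $z_w=\sum a\,w(b)$ of $\mathsf X_{L_w}$.

Let $u,w$ represent different double cosets, and let $p\in L_w$ be generic. Then $u'^{-1}p\ne w^{-1}p$ for all $u'\in W_{F'}uW_F$. Indeed, otherwise $u'w^{-1}\in W_a$ would fix $p$, and so would lie in $W_{L_w}\subset W_{F'}$. Since invariants of a finite group separate disjoint invariant closed sets, there is a $z$ with $z_u=0$ and $z_w(p)\ne0$.

By Lemma 2.2(3) and admissibility,
$$\operatorname{Ext}^1(N',Y_w)=\operatorname{Ext}^1_{\mathsf X_{L_w}}\big(\operatorname{Res}_{D'^-}N',\operatorname{Res}_D{}^wN\big)=\bar Q\otimes\operatorname{Sym}U_{L_w},$$
where $\bar Q$ is a graded Ext group over $\bar{\mathsf X}_{L_w}$. Since $z_w(p)\ne0$, the component of $z_w$ in $\operatorname{Sym}U_{L_w}$ is nonzero. Looking at lowest degrees in $\bar Q$ shows that $z$ acts injectively on $\operatorname{Ext}^1(N',Y_w)$.

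Now lift a map $N'\to Y_u$ down the filtration, one layer at a time. The obstruction at $Y_w$ is killed by a product of such elements $z$, one for each layer already passed. It therefore vanishes, which proves the claim.

We prove that $\operatorname{Ind}_F^{F_1}N$ is admissible by induction on $\operatorname{codim}F_1$. It is clearly constant. For $F'>F_1$, its restriction to $F'$ has a Mackey filtration with layers $Y_w$, $w\in W_{F_1}$. These are admissible by induction. The lifting argument with $N'=Y_u$ splits this filtration, so the restriction is constant.

Now all the $Y_u$ are known to be admissible, and the claim splits the whole filtration. ∎

The proof needs $h$, since translations act trivially on $S/hS$. The resulting splitting survives at $h=0$. Homomorphisms between constant modules also commute with setting $h=0$.

### 3.2. A resolution over the alcove

**Definition 3.3.** A **system** assigns to each flat $L$ a class $\mathcal N_L$ of admissible $\mathsf X_L$-modules such that:

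- each class contains the projectives and is closed under finite sums, summands and shifts;
- each class has finitely many indecomposables up to shift;
- the collection is stable under $\widehat W$, $\operatorname{Ind}_D^F$ and $\operatorname{Res}_D$.

Let $\bar{\mathsf C}_L$ be the category of the modules $\bar N$ for $N\in\mathcal N_L$, with all homomorphisms. Let $\mathsf C_L$ be that of the modules $N/hN$. It is obtained from $\bar{\mathsf C}_L$ by adjoining $\dim L$ polynomial variables. We also index these by faces spanning $L$.

Let $\mathsf G$ be the category of the $\mathsf B_0$-modules $\operatorname{Ind}_F(N/hN)$, which we denote by $(F,N)$. Modules over $\bar{\mathsf C}_L$, $\mathsf C_L$ and $\mathsf G$ are contravariant functors.

**Theorem 3.4.** $\operatorname{gl.dim}\mathsf G\le\max_L\big(2\dim L+\operatorname{gl.dim}\bar{\mathsf C}_L\big)$.

*Proof.* Define $\mathsf G^\circ$ using $W_a$ in place of $\widehat W$, so that $\mathsf G=\mathsf G^\circ\rtimes\Omega$. Let $\mathcal Y$ be a $\mathsf G$-module. Let $\mathcal Y^F$ be obtained by restricting $\mathcal Y$ to $\mathsf C_F$ and inducing to $\mathsf G^\circ$.

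For $F_1\le F$, transitivity of induction gives maps $\mathcal Y^F\to\mathcal Y^{F_1}\to\mathcal Y$. All faces are polytopes, so we obtain an $\Omega$-equivariant cellular complex
$$0\to\mathcal K_r\to\dots\to\mathcal K_0\to\mathcal Y\to0,\qquad \mathcal K_j=\bigoplus_{F\subset\overline\nabla,\ \dim F=j}\mathcal Y^F\otimes\operatorname{or}(F).\tag{3.2}$$
We show that it is exact by evaluating it at an object $(F',N')$.

*The layers.* By Proposition 3.2, the functor $N\mapsto\operatorname{Hom}_{\mathsf G^\circ}((F',N'),(F,N))$ has a filtration with layers $\operatorname{Hom}(N',Y_w)$. Put
$$H=wF,\qquad D=H*F',\qquad N'_D=\operatorname{Res}_{(F'*D)^-}N'.$$
The two adjunctions identify the layer with $\operatorname{Hom}(\operatorname{Ind}_D^HN'_D,{}^wN)$, which is representable. Hence induction from $\mathsf C_F$ is exact, and the corresponding layer of $\mathcal Y^F(F',N')$ is $\mathcal Y(D,N'_D)$.

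Altogether, the layers of $\mathcal K_\bullet(F',N')$ are indexed by the faces $H$ in a closed fundamental chamber for $W_{F'}$.

*The associated graded.* Filter the complex first by $\ell$. In the associated graded, the layer of $H$ maps only to layers of its facets, by consideration of supports in $\widehat W$.

Filter next by the number of hyperplanes on which $H*F'$ and $F'$ have different signs. On passing to a facet $H_1$, this number drops unless $H_1*F'=H*F'$. In that case the map of layers is the identity of $\mathcal Y(D,N'_D)$, since both layers receive the layer of $D$ by the unit of adjunction.

The associated graded is therefore a sum over the faces $D$ whose span contains $F'$. The summand for $D$ is $\mathcal Y(D,N'_D)$ tensored with the cellular chains on
$$\{H\le D: H*F'=D\}.$$

*Acyclicity.* If $D=F'$, this set contains all faces of $\overline D$. The summand then has homology $\mathcal Y(F',N')$, in degree zero.

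If $D\ne F'$, take $p\in F'$, $q\in D$ and $p'=p+\varepsilon(p-q)$, with $\varepsilon>0$ small. The excluded faces of $\overline D$ are those on a hyperplane strictly separating $p'$ from $D$. They form the part of the boundary visible from the exterior point $p'$, which is nonempty and contractible. So this summand is acyclic, and (3.2) is exact.

Finally, $\operatorname{pd}\mathcal Y^F\le\operatorname{gl.dim}\mathsf C_F$. The stabilizer of $F$ in $\Omega$ is finite, so the part of $\mathcal K_j$ indexed by the orbit of $F$ is a summand of $\mathsf G\otimes_{\mathsf G^\circ}\mathcal Y^F$. The bound follows. ∎

### 3.3. A local criterion

Let $F$ span a flat $L$ of codimension $c>0$. We identify a constant module $N$ with $\bar N$. Let $\mathcal E_L$ be the class of constant modules $K$ with $\operatorname{Res}_DK\in\mathcal N_D$ for all $D>F$. Let $\mathcal P_L$ be the additive closure of the modules induced from these $\mathcal N_D$. Thus
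$$\mathcal P_L\subset\mathcal N_L\subset\mathcal E_L.$$

**Lemma 3.5.** *Assume that $\operatorname{gl.dim}\bar{\mathsf C}_{L'}\le\operatorname{codim}L'$ for all flats $L'\supsetneq L$.*

1. *Suppose that $\mathcal E_L=\mathcal N_L$, and that either $c\ge2$ or $\mathcal N_L$ consists of projectives. Then $\operatorname{gl.dim}\bar{\mathsf C}_L\le c$.*
2. *If $\mathcal N_L=\mathcal P_L$ and $\operatorname{gl.dim}\bar{\mathsf C}_L<\infty$, then $\mathcal E_L=\mathcal N_L$.*

*Proof.* Passing to the local theory, assume that $L$ is a point. Then $\operatorname{gl.dim}\mathsf C_D\le c$ for $D>F$.

(1) Let $\operatorname{Hom}(-,N_\bullet)$ be a projective resolution of a finitely generated graded $\bar{\mathsf C}_L$-module. Its $c$-th syzygy has the form $\operatorname{Hom}(-,K)$. Composing with $\operatorname{Ind}_D^F$ gives a projective resolution $\operatorname{Hom}(-,\operatorname{Res}_DN_\bullet)$ over $\mathsf C_D$. Its $c$-th syzygy is projective, so $\operatorname{Res}_DK\in\mathcal N_D$. Thus $K\in\mathcal E_L=\mathcal N_L$. This suffices, as graded and ungraded global dimensions agree for these algebras, which are finite over a connected graded central subalgebra.

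(2) A module $K\in\mathcal E_L$ has a finite resolution by objects of $\mathcal P_L$ that stays exact under $\operatorname{Hom}(\mathcal P_L,-)$. Its restriction to each $D>F$ is then split exact. By Lemma 2.2(3), the resolution also stays exact under $\operatorname{Hom}(-,\mathcal P_L)$. It therefore splits, starting from its left end. ∎

## 4. Relation to geometry

We use that $\mathfrak M$ has symplectic singularities [Bel]. In particular, $R$ is normal and Gorenstein. Every Poisson prime is the ideal of the closure of a symplectic leaf [Kal], and so has even height.

### 4.1. The center

**Lemma 4.1.** *The ring $R$ is central in $\mathsf B_0$, and the morphism spaces are finitely generated over it.*

*Proof.* We adapt Teleman's description of $R$ [Tel]. Set $h=0$, adjoin a central variable $\mu$, and replace each matter function $f$ by $f+\mu$. Let $\mathcal H$ be the endomorphism algebra of a chamber for $V=0$.

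On morphisms $C\to C'$, the rule
$$\epsilon(w)=\frac{\Phi(wC,C')}{\Phi(C',wC)}\,w$$
is multiplicative and sends the generators into $\mathcal H$. The numerator and denominator are coprime, since a weight cannot both increase and decrease along a segment. Comparing leading coefficients in (2.1) shows that the endomorphism algebra of $C$ is $\mathcal H\cap\epsilon^{-1}(\mathcal H)$.

Central elements of the skew group algebra involve only translations. On these, $\epsilon(t_\lambda)=\prod_i(\varphi_i+\mu)^{\varphi_i(\lambda)}t_\lambda$, independently of $C$ and of the flavor. By Theorem 2.1, the mass deformation of $R$ is therefore central at every chamber. Now set $\mu=0$.

Composition with the elements $\Phi$ embeds every morphism space in a matrix algebra over $R$. This gives finite generation. ∎

If an $\mathsf X_F/h$-module $N$ is free over $\mathbb C[\mathfrak t]$, then the unit $N\to\bigoplus_C\operatorname{Ind}_{C^-}^F\operatorname{Res}_CN$ is split injective over $\mathbb C[\mathfrak t]$. Iterating this and inducing, we obtain for each admissible $N$ an exact sequence
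$$0\to\operatorname{Ind}_F(N/hN)\to P^0\to P^1\to\cdots\tag{4.1}$$
with the $P^i$ finitely generated projective.

The next lemma is the construction of Poisson orders from [BG].

**Lemma 4.2.** *Let $X$ be a finite sum of modules $\operatorname{Ind}_FN$ with $N$ admissible, including a representable module. Every Hamiltonian derivation of $R$ extends to $\Lambda=\operatorname{End}(X/hX)$. Consequently $R\cap\Lambda e'\Lambda$ is a Poisson ideal for every idempotent $e'\in\Lambda$.*

*Proof.* By Proposition 3.2, $\operatorname{End}(X)$ is a flat deformation of $\Lambda$. If $\tilde z$ lifts $z\in R$, then $h^{-1}[\tilde z,-]$ induces a derivation of $\Lambda$.

Its value on $z'\in R$ is central. By (4.1), that value is determined on the representable summand. There it is computed in $\mathbb K\rtimes\widehat W$, and is the BFN bracket up to a fixed sign. Finally, a derivation preserves every ideal $I$ with $I^2=I$. ∎

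### 4.2. Noncommutative resolutions

**Proposition 4.3.** *The algebra $A$ is maximal Cohen–Macaulay over $R$. For $A$-modules $X,Y$ that are reflexive over $R$, we have $\operatorname{Hom}_A(X,Y)=\operatorname{Hom}_R(eX,eY)$.*

*Proof.* Generically $A$ is a matrix algebra. Thus $R\cap AeA$ is a nonzero Poisson ideal, and $e$ induces a Morita equivalence outside codimension two. This proves the second assertion.

*A bound on associated primes.* Let $\mathfrak q\subset\mathbb C[\mathfrak t]^W$ be prime. We claim that every associated prime of $A/\mathfrak qA$ has height at most $\operatorname{ht}\mathfrak q$.

Take a nonzero element $b=\sum s_wb_w$ of $\mathsf B_0(C,C')/\mathfrak q$. Order basis elements by the length of their galleries, breaking ties by a translation-invariant total order on $\widehat W$. Let $w$ index the leading term of $b$.

Choose a generic segment from $wC$ to $C'$. Choose independent cocharacters $\lambda_1,\dots,\lambda_r$ on which all roots and weights have the same signs as on its direction. Let $a_j$ be a minimal gallery from $C'$ to $C'+\lambda_j$, followed by $t_{-\lambda_j}$.

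Concatenating these galleries crosses no hyperplane twice. So $a_1^{n_1}\cdots a_r^{n_r}b$ has leading coefficient $s_w$, at $t_{-\sum n_j\lambda_j}w$. These elements are thus independent over $\mathbb C[\mathfrak t]^W/\mathfrak q$. Hence $Ab$ has Gelfand–Kirillov dimension at least $2r-\operatorname{ht}\mathfrak q$, which proves the claim.

*Depth.* Suppose that $\mathfrak p$ is a generic point of the locus where $A$ is not Cohen–Macaulay, and let $d=\operatorname{ht}\mathfrak p$. By Lemma 4.2, the annihilators of the modules $\operatorname{Ext}^j_R(A,R)$ are Poisson. So $\mathfrak p$ is Poisson.

Put $\mathfrak q=\mathfrak p\cap\mathbb C[\mathfrak t]^W$. The functions in $\mathbb C[\mathfrak t]^W$ Poisson commute on a leaf of dimension $2r-d$, so $\operatorname{ht}\mathfrak q\ge d/2$. By flatness,
$$\operatorname{depth}A_{\mathfrak p}=\operatorname{ht}\mathfrak q+\operatorname{depth}(A/\mathfrak qA)_{\mathfrak p}.$$
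If the last term vanished, the claim would give $d\le\operatorname{ht}\mathfrak q$, and $A_{\mathfrak p}$ would be Cohen–Macaulay. Hence $\operatorname{depth}A_{\mathfrak p}\ge d/2+1$.

We finish with an argument of Hartshorne and Ogus [HO]. The module $A_{\mathfrak p}$ is reflexive, so it equals $\operatorname{End}_R(eA)_{\mathfrak p}$ and is self-dual. The modules $\operatorname{Ext}^j(A_{\mathfrak p},R_{\mathfrak p})$ have finite length for $j>0$, and vanish for $j\ge d/2$ by local duality.

If the first nonzero one occurred at $0<j<d/2$, dualizing a free resolution would give $H^{j+1}_{\mathfrak p}(A_{\mathfrak p}^*)\ne0$. This contradicts the depth bound. So they all vanish, contrary to the choice of $\mathfrak p$. ∎

*Proof of Theorem C.* Let $X$ be an additive generator of $\mathsf G$ having $A$ as a summand, and put
$$M=eX.$$
By (4.1) and Proposition 4.3, $X$ is maximal Cohen–Macaulay. Hence so is $M$, and $\operatorname{End}_R(M)=\operatorname{End}_A(X)$. This algebra has $A$ as a corner and is Morita equivalent to $\mathsf G$. Apply Theorem 3.4. ∎

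### 4.3. Symplectic leaves

**Proposition 4.4.** *If $L$ satisfies (T2), then $\mathcal E_L=\mathcal P_L$ for every system.*

*Proof.* Work in the extended category of $(G_L,V_L)$, so that $L$ is the origin $o$ and $R$ is the local Coulomb algebra. Take $K\in\mathcal E_L$ and an additive generator $P$ of $\mathcal P_L$. Proposition 3.2 gives
$$\operatorname{Res}_o\operatorname{Ind}_oK\cong K\oplus(\text{a sum of objects of }\mathcal P_L),\tag{4.2}$$
and likewise for $P$. Indeed, each nontrivial double coset contains a translation $w$ along $L_w\ne o$, and twisting by this translation fixes constant $\mathsf X_{L_w}$-modules.

Let $\Lambda$ be the endomorphism algebra of $\operatorname{Ind}_o(K\oplus P)$ at $h=0$. Let $e'$ project to $\operatorname{Ind}_oP$. By Lemma 4.2, $J=R\cap\Lambda e'\Lambda$ is Poisson. By (4.2), $\Lambda/\Lambda e'\Lambda$ is a quotient of $\operatorname{End}(\bar K)$. So $R/J$ is finite over the Poisson commutative algebra $\mathbb C[\mathfrak t]^W$.

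Suppose that $J\ne R$, and let $\mathfrak p$ be a minimal prime over $J$. It is Poisson. The domain $R/\mathfrak p$ is algebraic over a Poisson commutative subring, so its bracket vanishes. Its closed points are then zero-dimensional leaves, contrary to (T2).

Thus $J=R$, and $\operatorname{Ind}_oK$ is a summand of a sum of copies of $\operatorname{Ind}_oP$ at $h=0$. Restricting to $o$ and using (4.2) gives $K\in\mathcal P_L$. ∎

## 5. Quivers and instantons

### 5.1. Theories without zero-dimensional leaves

Consider a quiver without loops, with symmetrized Euler form $(-,-)$. Let $\beta$ be a dimension vector with connected support, other than a simple root. Let $\mathfrak M_\beta$ be the Coulomb branch of the unframed theory modulo scalars. We call the coordinates on $\mathfrak t$ *strands*.

**Lemma 5.1.** *The variety $\mathfrak M_\beta$ has no zero-dimensional leaf in either of the following cases.*

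1. *$(\beta,\alpha_i)>0$ for some $i$.*
2. *$\beta=\alpha_\infty+n\delta$, where $\infty$ is joined by one edge to an extending vertex $0$ of an affine ADE quiver.*

Part (2) is also a special case of [W4, Thm. 3.10].

*Proof.* We find two functions whose bracket is a nonzero constant, using the formula for minuscule monopole operators [BFN1, §6].

(1) If $\beta$ is a multiple of $\alpha_i$, then $\mathfrak M_\beta$ is a universal centralizer, which is smooth. Otherwise, let $x_a$ be the strands at $i$, and let $y$ be a strand at another vertex. Put $m=(\beta,\alpha_i)$ and $Q(u)=\prod_a(u-x_a)$. There are monopole operators
$$\sum_a\frac{p_+(x_a)}{Q'(x_a)}\,t_a,\qquad\sum_a\frac{(x_a-y)^{m-1}p_-(x_a)}{Q'(x_a)}\,t_a^{-1},$$
where $p_+p_-$ is, up to sign, monic of degree $2\beta_i-m$.

In their bracket, the terms $t_at_b^{-1}$ with $a\ne b$ cancel. Up to sign, what remains is the sum of the residues of $(u-y)^{m-1}p_+p_-/Q^2$, which is $\pm1$.

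(2) The monopole operator for a set $I$ of strands of weight $\gamma\le n\delta$, or for its negative, has degree
$$2\Delta=-(\gamma,\beta-\gamma)=(\gamma,\gamma)+\gamma_0>0.$$
The function $2\Delta$ is additive over the level sets of a cocharacter, so all functions of degree zero are constant. The two operators for $\gamma=\delta$ have degree one, so their bracket is constant. Up to sign it is
$$\sum_I\partial_Ig_I,\qquad g_I=\prod_{\varphi(I)\ne0}\varphi\Big/\prod_{\alpha(I)\ne0}\alpha,$$
summed over the sets $I$ of weight $\delta$.

Arrange the strands in $n$ generic clusters of weight $\delta$, at distances of order $s\to\infty$ from each other and from the origin. If $I$ meets the clusters in weights $\gamma_k$, then $g_I$ and its derivative are $O(s^{1-\sum(\gamma_k,\gamma_k)})$. This tends to zero unless $I$ is a cluster.

For a cluster, $g_I$ is its framing weight times a factor $1+O(s^{-1})$, whose derivative is $O(s^{-2})$. So the bracket is $\pm n$. ∎

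### 5.2. One instanton

Fix an affine ADE quiver as in (T3). After adjoining a central variable, the local algebra for a dimension vector $\beta$ is Morita equivalent to the KLR algebra $\mathsf R_\beta$ [VV]. Induction from faces becomes parabolic induction, written $\circ$. Thus $\mathsf R_\beta=\bar{\mathsf R}_\beta[z]$, with $z$ the sum of the dots.

If $\gamma\not\ge\delta$, then $\mathsf R_\gamma$ has finite global dimension. Indeed, all its indecomposable flats satisfy (T2) by Lemma 5.1(1). So Proposition 4.4 and Lemma 3.5 apply inductively to the system of projectives.

Fix a balanced convex preorder, and let $\mathsf Q=\bar{\mathsf Q}[z]$ be the semicuspidal quotient of $\mathsf R_\delta$. We use the following facts over $\mathbb C$.

**Theorem 5.2.**

1. [Kle] *The simple $\mathsf R_{n\delta}$-modules can be ordered, with the semicuspidal ones first, so that the following holds. Each other simple occurs once in a module induced from a simple module of a proper parabolic subalgebra, whose remaining composition factors come earlier.*
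2. [KM1] *Each semicuspidal simple $\mathsf R_{n\delta}$-module is a summand of an induction product of $n$ simple $\mathsf R_\delta$-modules.*
3. [McN; KM2, Thm. 3] *The kernel of $\mathsf R_\delta\to\mathsf Q$ has a finite filtration by standard modules. Each is induced from a proper parabolic subalgebra to which all $\mathsf Q$-modules restrict by zero.*
4. [KM3, Thm. A] *$\mathsf Q$ is graded Morita equivalent to a polynomial ring in one variable over the zigzag algebra $Z$ of the finite Dynkin diagram.*

By (4), $\bar{\mathsf Q}$ is Morita equivalent to $Z$: the central non-zero-divisor $z$ is a nonzero multiple of the polynomial variable plus an element of $Z$. The algebra $Z$ is symmetric, not semisimple, and has finitely many indecomposable modules [HK].

Let $\mathcal E$ be the class of finitely generated graded $\bar{\mathsf R}_\delta$-modules whose proper parabolic restrictions are projective. Let $c=\operatorname{ht}\delta-1\ge2$.

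**Proposition 5.3.** *The stable category of $\mathcal E$ is equivalent to the graded stable module category of $Z$. Explicitly, $\mathcal E$ is the additive closure of the projectives and of the $c$-th syzygies over $\bar{\mathsf R}_\delta$ of the indecomposable $\bar{\mathsf Q}$-modules.*

*Proof.* Write $\bar{\mathsf R}=\bar{\mathsf R}_\delta$, and let $D_{sg}$ be its graded singularity category. All proper parabolic subalgebras have finite global dimension.

By Theorem 5.2(3), $\bar{\mathsf Q}$ has finite projective dimension over $\bar{\mathsf R}$. The KLR anti-involution gives the same on the other side. By (3) and adjunction, $\operatorname{Ext}^{>0}_{\bar{\mathsf R}}(\bar{\mathsf Q},Y)=0$ for every $\bar{\mathsf Q}$-module $Y$. So Ext groups between $\bar{\mathsf Q}$-modules are the same over both algebras.

We obtain a functor from the stable category of $\bar{\mathsf Q}$ to $D_{sg}$. By Lemma 2.2(3), $\operatorname{Ext}^{>c}(-,\bar{\mathsf R})=0$. Morphisms on both sides are therefore computed by Ext groups of high degree [Buc], and the functor is fully faithful.

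For a finitely generated graded $\bar{\mathsf R}$-module $K$, let $K'$ be the fiber of $K\to\bar{\mathsf Q}\otimes^{\mathbf L}_{\bar{\mathsf R}}K$. This is a bounded complex, and $\operatorname{RHom}(K',Y)=0$ for semicuspidal $Y$. Properly induced modules have finite injective dimension, by Lemma 2.2(3). So Theorem 5.2(1) shows that $\operatorname{RHom}(K',Y)$ is bounded for every simple $Y$. Thus $K'$ is perfect, and the functor is an equivalence.

By (3.1), the stable category of $\mathcal E$ embeds fully in $D_{sg}$. It contains all $c$-th syzygies, since the proper parabolic subalgebras of $\bar{\mathsf R}$ have global dimension at most $c$. The result follows. ∎

In particular, $\mathsf R_\delta$ has infinite global dimension. So, among the flats containing a flat of type $n\delta$, those of type $\delta$ are exactly the ones where a set of strands of weight $\delta$ collides.

**The system.** Return to a general theory. Let $D$ be a face all of whose factors $L_1,\dots,L_k$ have type $\delta$; we allow $k=0$. Call a constant $\mathsf X_D$-module **basic** if it comes from a product $N_1\boxtimes\dots\boxtimes N_k$, with each $N_j$ in the corresponding class $\mathcal E$.

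Let $\mathcal N_F$ be the additive closure of the modules induced from basic modules at faces $D\ge F$. Restricting a basic module makes some of its factors projective and leaves the others unchanged. So Propositions 3.2 and 5.3 show that $\mathcal N$ is a system. We use it from now on. Up to multiplicities of summands, its module is
$$M=\bigoplus_{D,\;N\text{ basic}}e\operatorname{Ind}_D(N/hN),\tag{5.1}$$
with $D$ taken modulo $\widehat W$ and $N$ indecomposable up to shift.

### 5.3. Several instantons

**Proposition 5.4.** *Let $L$ have type $n\delta$ with $n\ge2$. If $\bar{\mathsf C}_{L'}$ has finite global dimension for all $L'\supsetneq L$, then so does $\bar{\mathsf C}_L$.*

*Proof.* We restore the central variable and work with KLR algebras. Let $N$ be the sum of the non-projective indecomposables of $\mathcal E$, one from each shift class, extended to $\mathsf R_\delta$. Its stable endomorphism algebra is $\Pi[z]$. Here $\Pi$ is finite-dimensional, and $\Pi/\operatorname{rad}\Pi$ is a product of copies of $\mathbb C$ in degree zero.

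Our category is the additive closure of the induction products of $N$ and the projectives $P_i=\mathsf R_{\alpha_i}$. Let $\mathcal N^{\le k}$ be generated by the products with at most $k$ factors $N$. Restriction does not increase the number of these factors. That number drops in any Mackey summand in which a factor $N$ is broken up.

Multiplication by the elements $\Phi$ gives natural intertwiners
$$\rho\colon X\circ X'\to X'\circ X,\qquad\rho'\colon X'\circ X\to X\circ X',$$
as in [KKK]. Their composite is the product of the weights joining strands of $X$ to strands of $X'$. For $X=N$ and $X'\in\{N,P_i\}$, this product becomes a nonzero polynomial in the two central variables modulo the radical of $\Pi$.

*Step 1: $N\circ P_i\cong P_i\circ N$ modulo projectives.* We may treat one indecomposable summand of $N$ at a time. By Proposition 3.2, the stable Hom spaces between these two modules are free of rank one over $\Pi[z,z']$. Their generators $\tau,\tau'$ satisfy
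$$\deg\tau+\deg\tau'=-(\delta,\alpha_i)=0.$$
Since $\rho,\rho'$ are multiples of $\tau,\tau'$, the composites $\tau\tau'$ and $\tau'\tau$ have nonzero image in $\mathbb C[z,z']$. They have degree zero, so they are invertible.

Consequently, $\mathcal N^{\le k}$ is additively generated by $\mathcal N^{\le k-1}$ and $N^{\circ k}\circ\mathsf R_{(n-k)\delta}$.

*Step 2: the algebra $\mathsf H_k$.* Let $\mathsf H_k$ be $\operatorname{End}(N^{\circ k})$ modulo the maps factoring through $\mathcal N^{\le k-1}$. Put
$$\mathsf H^0=\Pi^{\otimes k}[z_1,\dots,z_k],\qquad \mathfrak r=\operatorname{rad}\Pi^{\otimes k},\qquad\Sigma=\Pi^{\otimes k}/\mathfrak r.$$
We claim that every graded simple $\mathsf H_k$-module is a summand of $\mathsf H_k\otimes_{\mathsf H^0}\Sigma$.

By Proposition 3.2, $\mathsf H_k$ has a bimodule filtration whose layers are $\mathsf H^0$ twisted by the permutations $\sigma\in S_k$. Their generators have degree zero, because $(\delta,\delta)=0$.

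The quotient $\mathsf H'=\mathsf H_k/\mathsf H_k\mathfrak r$ is free over $\mathbb C[z_1,\dots,z_k]$. After inverting the $z_i-z_j$, it is the direct sum of its layers as a bimodule. Hence $\mathfrak r\mathsf H'=0$, and $\mathsf H_k\mathfrak r$ is a nilpotent two-sided ideal.

First take $k=2$, and put $y=z_1-z_2$. Work in the reduced algebra, whose only variable is $y$. Lift the generator of the top layer to $\tau\in\mathsf H'$ of degree zero. Then $\tau y+y\tau=ay$ for some $a\in\Sigma$. Replacing $\tau$ by $\tau-a/2$, we may assume that $\tau$ anticommutes with $y$.

It follows that $\tau$ normalizes $\Sigma$, that $\tau^2\in\Sigma$, and that $\rho\in\Sigma[y]\tau$. Since $\rho^2$ is a nonzero polynomial in $y$, the element $\tau$ is invertible.

For general $k$, products of these elements give units $\tau_\sigma$ of degree zero that permute the $z_i$ according to $\sigma$. They are independent over $\Sigma[z_1,\dots,z_k]$, and they form a basis by comparison of graded dimensions. Thus $\mathsf H'$ is a crossed product with $S_k$. Its quotient by the $z_i$ is $\mathsf H_k\otimes_{\mathsf H^0}\Sigma$, which is semisimple by Maschke's theorem. This proves the claim.

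*Step 3: every graded simple module has finite projective dimension.* Let $\mathcal Z$ be a module over the category $\mathsf C_D$ of a proper parabolic. By Lemma 2.2(3), $\mathcal Z\mapsto\mathcal Z(\operatorname{Res}_D-)$ is induction from $D^-$. It is exact and preserves projectives. Hence all such **induced** modules have finite projective dimension.

For a simple module $\mathcal S$, let $k$ be minimal with $\mathcal S(\mathcal N^{\le k})\ne0$. We use descending induction on $k$.

If $k=n$, then $\mathcal S$ is an $\mathsf H_n$-module. By Step 2, it is a summand of the module induced from $\Sigma$.

Suppose that $0<k<n$, and put $P=\mathsf R_{(n-k)\delta}$. By Step 1, $\mathcal S(N^{\circ k}\circ P)\ne0$. We have
$$\operatorname{Res}_{k\delta,(n-k)\delta}(N^{\circ k}\circ P)=(N^{\circ k}\boxtimes P)\oplus(\text{terms with first factor in }\mathcal N^{\le k-1}).$$
So the endomorphisms of $N^{\circ k}\circ P$ modulo $\mathcal N^{\le k-1}$ form a quotient of $\mathsf H_k\otimes\mathsf R_{(n-k)\delta}$. Thus $\mathcal S(N^{\circ k}\circ P)$ is a tensor product of two simple modules. Extend these to simple modules $\mathcal S_1,\mathcal S_2$ over the categories of weights $k\delta$ and $(n-k)\delta$.

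The induced module $(\mathcal S_1\boxtimes\mathcal S_2)(\operatorname{Res}_{k\delta,(n-k)\delta}-)$ vanishes on $\mathcal N^{\le k-1}$, and agrees with $\mathcal S$ on $N^{\circ k}\circ P$. It therefore contains $\mathcal S$ once. By Step 1, its other composition factors vanish on $\mathcal N^{\le k}$. So $\mathcal S$ has finite projective dimension.

Finally, let $k=0$. Evaluation on projectives is a quotient functor to $\mathsf R_{n\delta}$-modules that commutes with induction. We have just shown that the simples it kills have finite projective dimension.

If $\mathcal S$ evaluates to a semicuspidal module, use Theorem 5.2(2). It gives an induced module whose evaluation has that of $\mathcal S$ as a summand. The intermediate extension of this evaluation has $\mathcal S$ as a summand, and differs from the induced module only by simples killed by evaluation. So $\mathcal S$ has finite projective dimension. Theorem 5.2(1) then handles the remaining simples, in order. ∎

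### 5.4. Proofs of the main theorems

*Proof of Theorem A.* We show by induction on codimension that
$$\operatorname{gl.dim}\bar{\mathsf C}_L\le\operatorname{codim}L.$$
For $L=E$ this is clear. If $L$ is decomposable, then $\bar{\mathsf C}_L$ is Morita equivalent to the tensor product of the categories of its factors, and the bound follows.

For indecomposable $L$, it suffices by Lemma 3.5(1) to show that $\mathcal E_L=\mathcal N_L$. Note that $\mathcal N_L$ consists of projectives in codimension one.

- In case (T1), admissible modules are projective by (3.1).
- In case (T2), apply Proposition 4.4.
- In type $\delta$, the equality holds by construction.
- In type $n\delta$ with $n\ge2$, apply Proposition 5.4 and Lemma 3.5(2).

By Theorems C and 3.4, the module (5.1) is maximal Cohen–Macaulay, and $\operatorname{gl.dim}\tilde A\le2r$. Equality holds because $\tilde A$ is Morita equivalent to $R$ on a dense open set. The module $M$ contains $eAe=R$ as a summand.

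Now suppose that $A$ has finite global dimension. By [W1, Thm. A], this holds for generic flavors when a BFN resolution exists. If $K$ is admissible at $F$, then $\operatorname{Ind}_F(K/hK)$ has finite projective dimension. Restriction preserves projectives, and $K/hK$ is a summand of the restriction by Proposition 3.2. So $K$ is projective by (3.1).

Lemma 3.5, applied inductively to the system of projectives, now gives (T1) for every flat. By Proposition 5.3, there is no flat of type $\delta$. Thus the flavor is tame, and $\tilde A$ is Morita equivalent to $A$. ∎

For a quiver gauge theory, a flavor consists of masses $m_a$ for the arrows and $m_{i,k}$ for the framings. Form a quiver $\tilde\Gamma$ with vertices $\infty$ and $(i,x)$, for $x\in\mathbb R/\mathbb Z$. Its arrows are
$$(i,x)\to(j,x-m_a)\ \text{ for } a\colon i\to j,\qquad \infty\to(i,-m_{i,k}).$$
For generic masses it has no loops or multiple edges.

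Group the strands by label and by position in $\mathbb R/\mathbb Z$. This identifies the theory of an indecomposable flat with the unframed theory, modulo scalars, of a dimension vector $\beta$ on $\tilde\Gamma$ with connected support. This vector is **bounded by $\mathbf v$**, meaning that $\beta_\infty\le1$ and $\sum_x\beta_{(i,x)}\le v_i$. Its support has no cut vertex of dimension one, since such a vertex would decompose the flat.

*Proof of Theorem B.* Since $\Gamma$ is a tree, $\beta$ has one of two forms. It is either a dimension vector $\gamma$ for $\Gamma$, or $\alpha_\infty+\gamma$, with $\infty$ joined to a single node $i$ having $w_i>0$. Suppose that (T2) fails. By Lemma 5.1(1), the weight $-\gamma$, respectively $\omega_i-\gamma$, is dominant.

In finite type the first form is impossible. For the non-minuscule nodes in the table, there is exactly one dominant weight strictly below $\omega_i$. It is $0$ for the adjoint node. The other cases are
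$$\omega_3>\omega_1\ \text{ in } D_n\ (n\ge5),\qquad \omega_3>\omega_6,\ \ \omega_5>\omega_1\ \text{ in } E_6,\qquad \omega_2>\omega_7\ \text{ in } E_7.$$
The differences are the highest roots of subdiagrams $D_{n-1}$, $D_5$ and $E_6$, respectively. In every case $\infty$ is the extending vertex of the subdiagram, so $\beta$ has type $\delta$.

In affine type, dominance at level zero or one forces $\gamma=n\delta$. The first form satisfies (T3), and the second satisfies (T2) by Lemma 5.1(2).

The Coulomb branches of finite type are the generalized affine Grassmannian slices [BFN2]. The slice to $0$ in the Schubert variety of the highest root is the minimal orbit closure [MOV]. ∎

**Proposition 5.5.** *Consider any quiver gauge theory with generic flavor. Suppose that $(\beta,\beta)\ge0$ whenever $\beta$ is bounded by $\mathbf v$ and is the dimension vector of a simple module over the preprojective algebra of $\tilde\Gamma$. Then the flavor is tame.*

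*Proof.* Let $\beta$ belong to an indecomposable flat failing (T2). By Lemma 5.1(1), it lies in the fundamental region. If it is the dimension vector of a simple module, then $(\beta,\beta)=0$. Its support is then affine, and (T3) holds.

Otherwise, [CB, Thm. 8.1] leaves three possibilities:

1. $\beta$ is a multiple of $\delta$ on an affine diagram.
2. The support consists of two parts, joined by one edge whose ends both have dimension one.
3. The support consists of two parts, joined by one edge from a vertex of dimension one to an extending vertex of an affine part carrying $n\delta$.

The first case is (T3). In the other two, there is a cut vertex of dimension one unless $\beta=\alpha_\infty+n\delta$. That case is excluded by Lemma 5.1(2). ∎
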